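\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\DR}{\mathbf{DR}}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\Spec}{\mathbf{Spec}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Poiss}{\mathsf{Poiss}}
\newcommand{\Symp}{\mathsf{Symp}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main result}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
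\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\textbf{Shifted Poisson structures and\\ twisting by closed 3-forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of
Calaque--Pantev--To\"en--Vaqui\'e--Vezzosi and Pridham that non-degenerate
shifted Poisson structures on a derived Artin stack are equivalent to shifted
symplectic structures. We twist both notions by a closed $3$-form and let this
form vary. The twisted structures reduce to non-degenerate bivectors and
$2$-forms, which correspond by inversion. The theorem is the fiber of this
correspondence over the zero $3$-form. We also prove, by a cofinality argument,
the formal localization results that the statement requires.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper gives a new proof of the comparison theorem
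\cite[Theorem 3.2.4]{cptvv}, with the hypotheses, the definitions and the
comparison map of that paper.

\begin{main}
Let $X$ be a derived Artin stack locally of finite presentation over a
Noetherian $\mathbb Q$-algebra, and let $n\in\mathbb Z$. The natural map
\[
\psi:\Poiss^{nd}(X,n)\longrightarrow \Symp(X,n)
\]
from non-degenerate $n$-shifted Poisson structures to $n$-shifted symplectic
structures is an equivalence of spaces.
\end{main}

There are two difficulties. The first is algebraic. A non-degenerate bivector
is invertible only up to homotopy, while the Jacobi identity and closedness are
infinite systems of homotopies. The proof in \cite{cptvv} compares loop spaces,
passes to reduced base rings by deformation theory, and proves a Darboux lemma
for minimal $L_\infty$-algebras. Pridham's proof \cite{pr} is shorter. It builds
an obstruction tower for compatible pairs and computes the derivative of the
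compatibility equation on each layer. Melani and Safronov \cite{ms2} adapt this
method to the definitions of \cite{cptvv} and to coisotropic structures, and
Tomi\'c \cite{to} extends the theorem to prestacks with a deformation theory.

The second difficulty is that polyvectors on a stack are defined indirectly, and
the forms on the algebras that define them must be identified with the forms on
$X$. This is done in \cite[\S 2]{cptvv} by induction on smooth atlases and
approximation by Koszul complexes, and in \cite[\S 3]{pr} by simplicial
resolutions by stacky cdgas.

Our answer to the first difficulty starts from a classical remark. The inverse
of any non-degenerate $2$-form $\omega$ on a manifold is a Poisson structure
twisted by the $3$-form $H=d\omega$ \cite{sw}. If $H$ is allowed to vary, no
integrability condition is left on either side. We show that this remains true
up to coherent homotopy. The proof is the square
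\[
\xymatrix{
\{\text{non-degenerate twisted Poisson }(\pi,H)\}\ar[r]\ar[d] &
\{\text{twisted symplectic }(\omega,H)\}\ar[d]\\
\{\text{non-degenerate bivectors}\}\ar[r] &
\{\text{non-degenerate $2$-forms}\}.}
\]
The vertical maps are equivalences, because the components of $H$ cancel the
higher components of $\pi$ and of $\omega$. The bottom map is inversion. So the
top map is an equivalence, and $\psi$ is its fiber over $H=0$. We never
differentiate $\psi$, compare obstruction classes, or choose local normal forms.
One induction remains (Proposition \ref{collapse}), and it only solves linear
equations in acyclic complexes.

For the second difficulty we use the adjunction between conormal complexes and
square-zero extensions. It turns a limit over all affines mapping to a formal
neighborhood into a limit over modules, which is easy to compute. No atlas is
chosen.

\medskip\noindent\textbf{Description of the paper.}
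Section 1 proves two identities for the twisted Maurer--Cartan equation.
Section 2 proves formal localization. Section 3 deduces the main result. A
reader who already knows formal localization needs only Sections 1 and 3. We use
no result of \cite{cptvv}, only its definitions. The outside inputs are the
three facts on Artin stacks listed at the start of Section 2 and the
Maurer--Cartan description of a mapping space recalled in \S\ref{statement}.
Deformation quantization is not discussed.

\medskip\noindent\textbf{Sources of the ideas.}
The operators $\mu$, $\nu$, $\sigma$, Lemma \ref{basic}(1) and the untwisted
compatible pairs are Pridham's \cite[\S 1.3]{pr}. They go back to the Legendre
transform of Khudaverdian and Voronov, whose formula \cite[Theorem 2]{kv} is the
strictly invertible case of our relation $D\omega=H$. On manifolds, twisted
Poisson structures and their differential are studied in \cite{sw,ro}, and pairs
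$(\pi,H)$ are described as Maurer--Cartan elements in \cite{fz}. The statements
in Theorem \ref{localization} are from \cite{cptvv}. Lemma \ref{poincare} is a
variant of a theorem of Bhatt \cite{bh}, and Lemma \ref{linear} is close to the
computations of functions on linear stacks and of forms on prestacks in
\cite{mo,cs}. To our knowledge, the proof of the comparison by varying the twist
is new, as is the proof of localization given here.

\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item The base $k$ is a Noetherian commutative $\mathbb Q$-algebra. Grading is
cohomological, and \emph{connective} means in degrees $\le0$. Operations are
derived unless a strict model is specified. We abbreviate ``almost finitely
presented over $k$'' to \emph{afp}, and put $B_{red}=H^0(B)_{red}$.
\item A graded mixed complex $E$ has \emph{weight} components $E(j)$ and a mixed
differential $\epsilon:E(j)\to E(j+1)[1]$. The twist $E\tw r$ raises weights by
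$r$. Forgetting $\epsilon$ is conservative and symmetric monoidal, and preserves
limits and colimits.
\item The realization and the Tate realization are
$|E|=\prod_{j\ge0}E(j)$ and $|E|^t=\mathrm{colim}_i\prod_{j\ge-i}E(j)$, with the
total differential. They agree if $E$ has no negative weights. The first
preserves limits, and $|E\tw r|^t=|E|^t$.
\item $\DR(C/B)$ is the graded mixed $B$-algebra freely generated by the
$B$-algebra $C$ in weight $0$. Its underlying graded algebra is
$\Sym_C(\LL_{C/B}[-1]\tw1)$. The same construction for a map of graded mixed
cdgas is written $\DR^{int}$. It has a second grading, by the \emph{order} of a
form.
\item $\Lambda(Y)$ is the cdga of rational polynomial forms on a simplicial set
$Y$.
\item A functor is \emph{initial} if restriction along it preserves all limits.
We use the comma category criterion \cite[Theorem 4.1.3.1]{htt}. In particular,
left adjoints are initial.
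\end{itemize}

\section{Relative differential calculus}

\subsection{Forms and polyvectors}\label{calculus}

Fix $n\in\mathbb Z$, a small category $I$, and a strict map $\cR\to\B$ of
$I$-diagrams of graded mixed cdgas. The diagrams of forms and of polyvectors of
order $p$ are
\[
\Omega^{int}_p=\Sym^p_\B(\Omega^1_{\B/\cR}[-1]),\qquad
P^{int}_p=\underline{Hom}_\B\big(\Sym^p_\B(\Omega^1_{\B/\cR}[n+1]),\B\big).
\]
Forms carry the de Rham differential $d$. Polyvectors carry the Schouten
bracket, of order $-1$. It makes $P^{int}[n+1]$ a dg-Lie algebra, and $[b,-]$ is
an $\cR$-linear derivation of the product, of degree $|b|-n-1$. We have
$\Omega^{int}_0=P^{int}_0=\B$.

For a diagram $E$, let $\Gamma E$ be the Thom--Sullivan model of $\lim_I|E|^t$.
Its elements are families of elements of $\Lambda(\Delta^m)\otimes|E(i_m)|^t$,
indexed by the simplices $i_0\to\dots\to i_m$ of $I$ and compatible with faces
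and degeneracies. Multilinear operations on diagrams act on such families member
by member. Put $\Omega_p=\Gamma\Omega^{int}_p$ and $P_p=\Gamma P^{int}_p$. For a
cdga $\Lambda$ of coefficients over $\mathbb Q$, put
\[
\Omega=\prod_p\Lambda\otimes_{\mathbb Q}\Omega_p,\qquad
P=\prod_p\Lambda\otimes_{\mathbb Q}P_p .
\]
Write $F^p$ for the part of order $\ge p$, and $\delta$ for the differential,
which preserves order. Put $D=\delta+d$ on $\Omega$. Let $\sigma$ act on $P_p$
by multiplication by $p-1$. It is a derivation of the bracket.

Let $\pi\in F^2P$ have degree $n+2$, and let $b\in F^2P$. Define an algebra map
$\mu_\pi:\Omega\to P$, and a derivation $\nu_b:\Omega\to P$ along $\mu_\pi$ of
degree $|b|-n-2$, by
\[
\mu_\pi(f)=f,\qquad\mu_\pi(df)=[\pi,f],\qquad
\nu_b(f)=0,\qquad\nu_b(df)=[b,f]\qquad(f\in\B).
\]
These formulas are read at each object of $I$. They define natural contractions
that preserve weights, so they pass to $\Gamma$. For the same reason, identities
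between them can be checked at one object of $I$, where forms are generated by
the elements $f$ and $df$. If $\eta^2=0$ and $\eta b$ has degree $n+2$, then
$\mu_{\pi+\eta b}=\mu_\pi+\eta\nu_b$.

\begin{lem}\label{basic}
Put $\delta_\pi=\delta+[\pi,-]$ and $\kappa=\delta\pi+\frac12[\pi,\pi]$. Then
\begin{enumerate}
\item $\delta_\pi\mu_\pi-\mu_\pi D=\nu_\kappa$;
\item $(\sigma+1)\mu_\pi=\nu_{\sigma\pi}$;
\item $\nu_{\mu_\pi H}(H)=0$ for every $H\in F^2\Omega$ of degree $n+3$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2), both sides are derivations along $\mu_\pi$ that vanish on
functions. On $df$, the left side of (1) is
$\delta[\pi,f]+[\pi,[\pi,f]]+[\pi,\delta f]=[\kappa,f]$. The left side of (2) is
$[\sigma\pi,f]$, because $[\pi_p,f]$ has order $p-1$.

For (3), the pairing $(\alpha,\beta)\mapsto\nu_{\mu_\pi\alpha}(\beta)$ is defined
on all forms. It is a biderivation along $\mu_\pi$ and vanishes when either
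argument is a function. Its value on $(df,dg)$ is $[[\pi,f],g]$. By the Jacobi
identity and $[f,g]=0$, this is graded symmetric for the degrees
$|f|-n-1=|df|-n-2$. So the pairing is graded symmetric on $\Omega[n+2]$, where
$H$ is odd.
\end{proof}

\subsection{The twisted Maurer--Cartan equation}

For $\pi$ as above and $H\in F^2\Omega$ of degree $n+3$, put
\[
\Theta=\delta\pi+\tfrac12[\pi,\pi]+\mu_\pi H,\qquad
\partial b=\delta_\pi b+(-1)^{|b|-n}\nu_b(H)\quad(b\in F^2P).
\]
The operator $\partial$ is the linearization of $\Theta$ with respect to $\pi$.
If $H\in F^3\Omega$, then $\partial-\delta$ and $\mu_\pi-\mu_{\pi_2}$ strictly
raise order, while $\mu_{\pi_2}$ preserves it.

\begin{prop}\label{identities}
We have the Bianchi and Euler identities
\[
\partial\Theta=\mu_\pi(DH),\qquad
\partial(\sigma\pi)=\mu_\pi H+\sigma\Theta .
\]
If $\Theta=0$ and $DH=0$, then $\partial^2=0$, and
$\mu_\pi:(F^2\Omega,D)\to(F^2P,\partial)$ is a chain map.
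\end{prop}

\begin{proof}
Since $\delta_\pi\kappa=0$, parts (1) and (3) of Lemma \ref{basic} give
\[
\partial\Theta=\delta_\pi\mu_\pi H-\nu_\kappa H-\nu_{\mu_\pi H}H=\mu_\pi(DH).
\]
Since $\sigma\kappa=\delta_\pi\sigma\pi$, part (2) gives
$\sigma\Theta=\delta_\pi\sigma\pi+\nu_{\sigma\pi}H-\mu_\pi H$. This is the Euler
identity.

Suppose $\Theta=0$ and $DH=0$. Adjoin to $\Lambda$ a square-zero cocycle $\eta$
of suitable degree. The Bianchi identity for $(\pi+\eta b,H)$ reads
$\partial^2(\eta b)=0$. For $(\pi,H+\eta\beta)$ it reads
$\partial\mu_\pi(\eta\beta)=\mu_\pi D(\eta\beta)$.
\end{proof}

\section{Formal localization}

From now on, $X$ is a derived Artin stack locally of finite presentation over
$k$. We use three standard facts.
\begin{enumerate}
\item[(a)] $X$ commutes with filtered colimits of connective cdgas, and $\LL_X$
is perfect.
\item[(b)] $X$ has an obstruction theory \cite[Theorem 1.4.3.2]{hag}. That is,
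it has a cotangent complex and preserves the pullbacks
$R\times_{R\oplus N[1]}R$ that define square-zero extensions by connective
modules $N$.
\item[(c)] Put $\DR(X)=\lim_{\Spec B\to X}\DR(B/k)$. The natural map
$\Gamma(X,\Sym^p(\LL_X[-1]))\to\DR(X)(p)$ is an equivalence
\cite[Proposition 1.14]{ptvv}.
\end{enumerate}
Recall the definitions of \cite[\S 2]{cptvv}. The de Rham stack is
$X_{DR}(A)=X(A_{red})$, and $\D(B)=\DR(B_{red}/B)$. For $\Spec A\to X_{DR}$ with
$A$ afp, put $X_A=X\times_{X_{DR}}\Spec A$. There is a map of presheaves of
graded mixed cdgas
\[
\D_{X_{DR}}(A)=\D(A)\longrightarrow\B_X(A)=\lim_B\D(B).
\]
Here and below, $\lim_B$ is taken over all $\Spec B\to X_A$ with $B$ afp.

\subsection{De Rham algebras of thickenings}

\begin{lem}\label{poincare}
Let $B$ be afp and let $M$ be a bounded above $B$-module. Then
$M\to|\D(B)\otimes_BM|$ is an equivalence.
\end{lem}

\begin{proof}
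Put $R=B_{red}$. Choose a semi-free resolution $B[x_i]\to R$ with all
$\deg x_i<0$. Then $\D(B)=B[x_i,dx_i]$ is connective in each weight. So the cone
of our map is an exact functor of $M$ that preserves connectivity. By truncation
we may assume that $M$ is discrete. The nilradical of $H^0(B)$ is nilpotent, so
we may assume that $M$ is an $R$-module.

Filter $\D(B)\otimes_BM=M[x_i,dx_i]$ by polynomial degree in the $x_i$ and
$dx_i$. The constant term of the boundary of $x_i$ maps to zero in $R$, so the
total differential preserves this decreasing filtration. A monomial of
cohomological degree $-m$ has at most $m$ factors $x_i$. Its weight and its
polynomial degree therefore differ by at most $m$, and the filtration on the
realization is complete. The graded pieces are $M\otimes_R\Sym^s_RV$, where $V$
is the free $R$-module on the $x_i$ and $dx_i$. The complex $V$ is the cone of
an identity map. So these pieces are acyclic for $s>0$, and the piece $s=0$ is
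$M$.
\end{proof}

Let $k[\epsilon]$ be the free graded mixed complex on a generator of weight $0$.
There is a cofiber sequence $k[\epsilon]\to k\xrightarrow{t}k\tw1$. Since
$|k[\epsilon]|^t=0$, we can normalize $t$ so that it induces the identity on
Tate realizations.

For a map $A\to B$ of afp algebras, put
\[
\cW(B/A)=\DR^{int}\big(\D(B)/\DR(B_{red}/A)\big).
\]
By functoriality it receives a map from $\DR^{int}(B/A)$, where $A$ and $B$ are
placed in weight $0$.

\begin{lem}\label{cotangent}
There are natural multiplicative equivalences
\[
\cW(B/A)_p\simeq\D(B)\otimes_B\Sym^p_B(\LL_{B/A}[-1])\tw p ,
\]
under which the map from $\DR^{int}(B/A)$ is $1\otimes t^p$ in order $p$. Hence
$\DR(B/A)\to|\cW(B/A)|$ is an equivalence, the realization being taken in each
order.
\end{lem}

\begin{proof}
Put $C=\DR(B/A)$. The map $\DR(B_{red}/A)\to\D(B)$ is a pushout of $C\to B$, so
it suffices to compute $\LL^{int}_{B/C}$. By the universal property of $C$,
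derivations from $C$ to a graded mixed $B$-module $M$ are derivations from $B$
to $M(0)$. Thus $B\otimes_C\LL^{int}_{C/A}\simeq k[\epsilon]\otimes\LL_{B/A}$,
and its map to $\LL_{B/A}$ is the augmentation. The transitivity sequence of
$A\to C\to B$ now identifies $\LL_{B/A}\to\LL^{int}_{B/C}$ with
$t:\LL_{B/A}\to\LL_{B/A}\tw1$. Take symmetric powers. The last assertion follows
from Lemma \ref{poincare}, as no negative weights occur.
\end{proof}

\subsection{Limits over formal neighborhoods}

\begin{lem}\label{linear}
Let $K$ and $M$ be complexes over a commutative ring, with $K$ bounded above.
Put $G(N)=N^{\otimes m}\otimes M$. Then $G(K)\to\lim_{K\to N}G(N)$ is an
equivalence, where the limit is over all maps from $K$ to connective complexes.
\end{lem}

\begin{proof}
Represent $K$ by free modules in degrees $\le r$, and use induction on $r$. For
$r\le0$ the indexing category has an initial object. For $r>0$, let $K'$ be the
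subcomplex in degrees $\ge1$, and put $N^0=K/K'$. Let $N^\bullet$ be the \v Cech
conerve of $K\to N^0$. Its terms $N^j\simeq N^0\oplus K'[1]^{\oplus j}$ lie in
degrees $\le r-1$.

Every map from $K$ to a connective complex factors through $N^0$. So the functor
$\mathsf{Map}(K,-)$ on connective complexes is the geometric realization of the
\v Cech nerve $\mathsf{Map}(N^\bullet,-)$. The limit in the statement is the
limit of $G$ weighted by this functor. By induction it is
$\mathrm{Tot}\,G(N^\bullet)$.

In a stable category a \v Cech conerve is a limit diagram, and exact functors
preserve \v Cech conerves. So $\mathrm{Tot}(N^\bullet\otimes M')\simeq K\otimes M'$
for every $M'$. The diagonal $\Delta\to\Delta^m$ is initial, so we may totalize
one tensor factor at a time. This gives $\mathrm{Tot}\,G(N^\bullet)\simeq G(K)$.
\end{proof}

Fix $\Spec A\to X_{DR}$, given by a point $u\in X(A_0)$ with $A_0=A_{red}$. For
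any connective $A$-algebra $B$, the space $X_A(B)$ is the fiber of
$X(B)\to X(B_{red})$ over the image of $u$. Hence $X_A$ commutes with filtered
colimits of $A$-algebras and has an obstruction theory, with
$\LL_{X_A/A}=\LL_X|_{X_A}$. It is contractible on reduced algebras.

For a reduced $A$-algebra $R$, put $K_R=\LL_{\Spec R/X_A}[-1]$. It is bounded
above, and there is a cofiber sequence
\[
\LL_{R/A}[-1]\longrightarrow K_R\longrightarrow R\otimes_{A_0}u^*\LL_X .
\]
Consider pairs $(R,N)$, where $R$ is a reduced $A$-algebra and $N$ is an
$R$-module with a map $K_R\to N$. The initial pair is $(A_0,K)$, where
$K=K_{A_0}$. Each $\Spec B\to X_A$ gives a pair
\[
c(B)=(B_{red},\LL_{B_{red}/B}[-1]),
\]
whose module is connective. Write $\bar N$ for the cofiber of
$\LL_{R/A}[-1]\to N$. It is $u^*\LL_X$ for the initial pair, and
$B_{red}\otimes_B\LL_{B/A}$ for $c(B)$. Define graded complexes
\[
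G_p(R,N)=\Sym_R(N\tw1)\otimes_R\Sym^p_R(\bar N[-1]).
\]

\begin{prop}\label{limit}
The map $G_p(A_0,K)\to\lim_BG_p(c(B))$ is an equivalence.
\end{prop}

\begin{proof}
We change the indexing category three times.

\emph{Step 1.} Let $\cE$ be the category of all connective $A$-algebras $B$ with
a point $x\in X_A(B)$. Consider the full subcategory where $B$ is finitely
presented over $A$. Its comma category over $(B,x)$ has as classifying space the
fiber over $x$ of $\mathrm{colim}_{B'\to B}X_A(B')\to X_A(B)$, with $B'$ finitely
presented. This fiber is contractible. So the subcategory is initial both in
$\cE$ and among afp algebras, and we may compute $\lim_B$ over $\cE$.

\emph{Step 2.} Let $\cQ$ be the category of pairs $(R,N)$ with $N$ connective.
We claim that $c:\cE\to\cQ$ is a left adjoint. An object $(R,N)$ is a map
$\LL_{R/X_A}\to N[1]$, that is, a section of $R\oplus N[1]\to R$ in $\cE$. Let
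$R^N$ be the pullback of this section and the zero section. It exists in $\cE$
because $X_A$ has an obstruction theory.

A map $B\to R^N$ in $\cE$ consists of a map $B\to R$ and a null-homotopy of the
composite $\LL_{B/X_A}\to\LL_{R/X_A}\to N[1]$. The first datum is a map
$B_{red}\to R$. By the cofiber sequence
\[
B_{red}\otimes_B\LL_{B/X_A}\longrightarrow\LL_{B_{red}/X_A}
\longrightarrow\LL_{B_{red}/B},
\]
the second is an extension of $\LL_{B_{red}/X_A}\to N[1]$ to $\LL_{B_{red}/B}$.
Together they are exactly a map $c(B)\to(R,N)$. This proves the claim, and we
may compute the limit of $G_p$ over $\cQ$.

\emph{Step 3.} The inclusion in $\cQ$ of the pairs with $R=A_0$ is also a left
adjoint. Its right adjoint is restriction of scalars. Our limit is therefore
$\lim_{K\to N}G_p(A_0,N)$, taken over connective $A_0$-modules.

In weight $j$, the functor $G_p(A_0,N)$ is a retract of a shift of
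$N^{\otimes j}\otimes\bar N^{\otimes p}$. The latter is built by finitely many
cones from functors $N^{\otimes m}\otimes M$, with $M$ a tensor power of
$\LL_{A_0/A}[-1]$. Lemma \ref{linear} finishes the proof.
\end{proof}

\subsection{Forms and polyvectors on a derived Artin stack}

For a perfect complex $E$ on $X$, define a presheaf of graded mixed
$\B_X$-modules by $\phi(E)(A)=\lim_B\D(B)\otimes_BE_B$. For presheaves on
$X_{DR}$, write $\Gamma=\lim_A|-|^t$.

\begin{thm}\label{localization}
\begin{enumerate}
\item The functor $\phi$ is exact and symmetric monoidal. There is an
equivalence of lax symmetric monoidal functors $\Gamma(X,E)\simeq\Gamma\phi(E)$.
\item We have $\LL^{int}_{\B_X/\D_{X_{DR}}}\simeq\phi(\LL_X)\tw1$.
\item We have $\DR(X)\simeq\Gamma\,\DR^{int}(\B_X/\D_{X_{DR}})$ as graded mixed
complexes. In order $p$ this is the equivalence given by (1), (2) and (c).
\end{enumerate}
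\end{thm}

\begin{proof}
(1) After forgetting $\epsilon$, we have
$\D(B)\otimes_BE_B=\D(B)\otimes_{A_0}u^*E$. As $u^*E$ is perfect,
\begin{equation}\label{free}
\phi(E)(A)\simeq\B_X(A)\otimes_{A_0}u^*E\qquad\text{as graded modules.}
\end{equation}
So the natural lax monoidal structure of $\phi$ is strong. Lemma \ref{poincare}
gives $|\phi(E)(A)|^t\simeq\lim_BE_B=\Gamma(X_A,E)$. Take the limit over $A$,
using $X=\mathrm{colim}_AX_A$.

(2) There are multiplicative maps, natural in $A$,
\[
\DR^{int}(\B_X(A)/\D(A))_p\xrightarrow{\ \alpha\ }\lim_B\cW(B/A)_p
\xleftarrow{\ \beta\ }\phi\big(\Sym^p(\LL_X[-1])\big)(A)\tw p .
\]
The map $\alpha$ comes from functoriality. The map $\beta$ comes from
$\LL_X|_B\to\LL_{B/A}$ and Lemma \ref{cotangent}. We show that both are
equivalences, for which we may forget $\epsilon$.

Attach to a pair $(R,N)$ the map of graded algebras
\[
\Sym_R(\LL_{R/A}[-1]\tw1)\longrightarrow\Sym_R(N\tw1).
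\]
Its de Rham algebra in order $p$ is $G_p(R,N)\tw p$. For the pair $c(B)$, this
map is $\DR(B_{red}/A)\to\D(B)$. For the initial pair it is $\D(A)\to\B_X(A)$,
by Proposition \ref{limit} with $p=0$. So $\alpha$ is the equivalence of
Proposition \ref{limit}, twisted by $\tw p$. By \eqref{free} and Lemma
\ref{cotangent}, the map $\beta$ has the same description. The case $p=1$ is (2).

(3) Realizing $\alpha$ and using Lemma \ref{cotangent}, we get
\[
\Gamma\,\DR^{int}(\B_X/\D_{X_{DR}})\simeq\lim_A\lim_B|\cW(B/A)|
\simeq\lim_A\lim_B\DR(B/A).
\]
The last term receives a natural map from $\DR(X)$. In order $p$, use (c) to
identify the source with $\Gamma(X,\Sym^p(\LL_X[-1]))$. By Lemma
\ref{cotangent}, the map is then the equivalence of (1), followed by $t^p$ and
$\beta$. This proves (3).
\end{proof}

Polyvectors on $X$ are defined through a strict model
\cite[\S\S 1.4.2, 3.1]{cptvv}. One presents presheaves on $X_{DR}$ by diagrams
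on an ordinary category $I$, and takes a fibrant and cofibrant model $\cR\to\B$
of $\D_{X_{DR}}\to\B_X$. The objects $\Omega_p^{int}$ and $P_p^{int}$ of
\S\ref{calculus} are then the derived ones. By definition,
$\Pol(X,n+1)=\bigoplus_pP_p$. We fix such a model.

\begin{cor}\label{package}
The graded mixed complex $(\bigoplus_p\Omega_p,\delta,d)$ is $\DR(X)$. There are
equivalences
\[
\Omega_p\simeq\Gamma(X,\Sym^p(\LL_X[-1])),\qquad
P_p\simeq\Gamma(X,\Sym^p(\TT_X[-n-1])),
\]
under which the contractions defining $\mu$ are the contractions of tensors on
$X$.
\end{cor}

\begin{proof}
A symmetric monoidal functor preserves duals, so
$P^{int}_p\simeq\phi(\Sym^p(\TT_X[-n-1]))\tw{-p}$. The contractions are built
from products, permutations and the evaluation pairing, all of which $\phi$
preserves. Now apply $\Gamma$, which does not see twists.
\end{proof}

\begin{rmk}
These identifications give the same statement of the main theorem as those of
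\cite{cptvv}. The comparison of forms there passes through
$\lim_B|\DR^{int}(\D(B)/\D(A))|^t$, which maps to $\lim_B|\cW(B/A)|$ compatibly
with both legs. Also, Theorem \ref{localization}(1) makes $\phi$ fully faithful.
So two choices of the equivalence (2) differ by an automorphism of $\LL_X$, and
define the same non-degeneracy condition.
\end{rmk}

\section{Shifted Poisson and symplectic structures}

\subsection{Non-degenerate shifted Poisson structures}\label{statement}

We describe simplicial sets by equations in $\Omega$ and $P$. Their
$m$-simplices are the solutions with coefficients $\Lambda=\Lambda(\Delta^m)$.
Throughout, $\pi\in F^2P$ and $\omega\in F^2\Omega$ have degree $n+2$.

By Corollary \ref{package}, $\delta$-cocycles $\pi_2$ and $\omega_2$ of order $2$
determine, at each vertex, maps
\[
\pi^\sharp:\LL_X[-1]\to\TT_X[-n-1],\qquad\omega^\flat:\TT_X[-n-1]\to\LL_X[-1].
\]
We call the cocycle \emph{non-degenerate} if this map is an equivalence. The
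condition may be tested at any one vertex of a simplex.

The space $\Symp(X,n)$ is given by $D\omega=0$ with $\omega_2$ non-degenerate
\cite{ptvv}. The space $\Poiss(X,n)$ is the space of maps of graded dg-Lie
algebras $k(2)[-1]\to\Pol(X,n+1)[n+1]$. Here $k(2)[-1]$ is abelian, in order $2$
and degree $1$. It has a cofibrant resolution $\mathfrak f$, freely generated by
elements $f_p$ of order $p\ge2$ and degree $1$, with
$\delta f+\frac12[f,f]=0$ for $f=\sum f_p$. So $\Poiss(X,n)$ is given by
$\delta\pi+\frac12[\pi,\pi]=0$; see \cite[Proposition 1.19]{ms1}. The subspace
$\Poiss^{nd}(X,n)$ is the part where $\pi_2$ is non-degenerate.

We recall the map $\psi$ of \cite[\S\S 1.4.3, 3.2]{cptvv}. A Poisson structure
makes polyvectors into a graded mixed algebra by the adjoint action. The
universal property of the de Rham algebra gives a comparison map from forms to
this algebra. The Poisson structure is itself a map of graded mixed complexes
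out of $k(2)[-1]$, and $\psi(\pi)$ is its lift along the comparison map.

In our model, the mixed algebra is the filtered algebra $(P,\delta_\pi)$. The
comparison map is $\mu_\pi$, since this is a map of filtered cdgas that is the
identity in order $0$. The map out of $k(2)[-1]$ is represented by the cocycle
$\sigma\pi$. Indeed, in the universal case, $\sigma f$ is a $\delta_f$-cocycle
that lifts the generator along $\mathfrak f\to k(2)[-1]$. Thus $\psi(\pi)$ is
the component $\omega$ of a solution of
\begin{equation}\label{psi}
D\omega=0,\qquad\mu_\pi\omega-\delta_\pi h=\sigma\pi,
\end{equation}
with $h\in F^2P$ of degree $n+1$. We show below that the solutions form a
contractible space and that $\omega_2$ is non-degenerate. On a model where
$\pi=\pi_2$ is strict, \eqref{psi} is the condition used in \cite{cptvv}.

\begin{thm}\label{comparison}
The map $\psi:\Poiss^{nd}(X,n)\to\Symp(X,n)$ is an equivalence.
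\end{thm}

\subsection{Twisted structures}

\begin{df}
Let $\cH$ be the simplicial set of $H\in F^3\Omega$ of degree $n+3$ with $DH=0$.
This is the space of $n$-shifted closed $3$-forms. Define three simplicial sets
over $\cH$.
\begin{itemize}
\item $\cP$ consists of the pairs $(\pi,H)$ with $\pi_2$ non-degenerate and
$\Theta=\delta\pi+\frac12[\pi,\pi]+\mu_\pi H=0$.
\item $\cS$ consists of the pairs $(\omega,H)$ with $\omega_2$ non-degenerate
and $D\omega=H$.
\item $\cC$ consists of the tuples $(\pi,H,\omega,h)$ with $(\pi,H)\in\cP$,
$h\in F^2P$ of degree $n+1$, and
\[
D\omega=H,\qquad\mu_\pi\omega-\partial h=\sigma\pi .
\]
\end{itemize}
Define $\cP_2$, $\cS_2$ and $\cC_2$ by the same conditions modulo $F^3$.
\end{df}

So $\cP_2$ and $\cS_2$ are the spaces of non-degenerate bivectors and $2$-forms.
The space $\cC_2$ consists of the triples with $\pi_2\in\cP_2$,
$\delta\omega_2=0$ and $\mu_{\pi_2}\omega_2-\delta h_2=\pi_2$. The fibers of
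$\cP$ and $\cS$ over $H=0$ are $\Poiss^{nd}(X,n)$ and $\Symp(X,n)$. The fiber of
$\cC$ is given by \eqref{psi}.

To solve lifting problems, let $Y\subset\Delta^m$ be the boundary or a horn. A
map out of $Y$ is a solution with coefficients in $\Lambda(Y)$. The restriction
$\Lambda(\Delta^m)\to\Lambda(Y)$ is surjective, and its kernel $J$ is acyclic if
$Y$ is a horn. If $\pi_2$ is an $m$-simplex of $\cP_2$, then
\begin{equation}\label{qis}
\mu_{\pi_2}:J\otimes\Omega_p\longrightarrow J\otimes P_p
\quad\text{is a quasi-isomorphism for every $p$.}
\end{equation}
Indeed, at a vertex this map is $\Gamma(X,\Sym^p\pi^\sharp)$. So with
coefficients in $\Lambda(\Delta^m)$ it is a quasi-isomorphism of K-flat
$\Lambda(\Delta^m)$-modules, and it stays one after tensoring with $J$.

For a chain map $\mu$, we write its cone as pairs $(\beta,b)$, with differential
$(\beta,b)\mapsto(\mathrm d\beta,\mu\beta-\mathrm db)$.

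\begin{lem}\label{graph}
The projections $\cC\to\cP$ and $\cC_2\to\cP_2$ are trivial Kan fibrations.
\end{lem}

\begin{proof}
Let $(\pi,H)$ be an $m$-simplex of $\cP$. By Proposition \ref{identities},
$\mu_\pi:(F^2\Omega,D)\to(F^2P,\partial)$ is a chain map, and $(H,\sigma\pi)$ is
a cocycle in its cone. A lift to $\cC$ is a primitive $(\omega,h)$ of this
cocycle.

Given a primitive on $Y=\partial\Delta^m$, extend it arbitrarily to $\Delta^m$.
The error is a cocycle in the cone with coefficients in $J$. That cone is
complete for the filtration by order, and its graded pieces are acyclic by
\eqref{qis}. So the error can be corrected. The same argument works modulo $F^3$.
\end{proof}

\begin{lem}\label{inversion}
In every simplex of $\cC_2$, the form $\omega_2$ is non-degenerate. The
projection $\cC_2\to\cS_2$ is an equivalence.
\end{lem}

\begin{proof}
Let $Z$ be any simplicial set. We work in the homotopy category of
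$\mathsf{Fun}(Z,\mathsf{Perf}(X))$. The constant objects $U=\LL_X[-1]$ and
$V=\TT_X[-n-1]$ are in perfect duality $\langle-,-\rangle$, with values in
$\mathcal O_X[-n-2]$. Since $2$ is invertible, homotopy classes of maps
$Z\to\cP_2$ are the isomorphisms $\pi^\sharp:U\to V$ for which
$\langle-,\pi^\sharp-\rangle$ is symmetric. Likewise, $[Z,\cS_2]$ is the set of
isomorphisms $\omega^\flat:V\to U$ for which $\langle\omega^\flat-,-\rangle$ is
symmetric. Inversion is a bijection between these two sets, because $\pi^\sharp$
carries the first form to the second when $\omega^\flat=(\pi^\sharp)^{-1}$.

Lemma \ref{graph} gives $[Z,\cC_2]=[Z,\cP_2]$. After normalizing $\omega^\flat$
by a fixed nonzero rational factor, the equation of $\cC_2$ says that
$\pi^\sharp\omega^\flat\pi^\sharp=\pi^\sharp$. That is,
$\omega^\flat=(\pi^\sharp)^{-1}$. So $\omega_2$ is non-degenerate, and
$[Z,\cC_2]\to[Z,\cS_2]$ is bijective for every $Z$. The Yoneda lemma in the
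homotopy category of spaces concludes.
\end{proof}

The next statement is the reason for twisting.

\begin{prop}\label{collapse}
\begin{enumerate}
\item The maps $\cP\to\cP_2$ and $\cS\to\cS_2$ are trivial Kan fibrations.
\item The maps $\cP\to\cH$ and $\cS\to\cH$ are Kan fibrations.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A simplex of $\cS$ is a simplex of $\cS_2$ together with arbitrary elements
$\omega_3,\omega_4,\dots$, since $H=D\omega$ is then determined. These elements
extend from $\partial\Delta^m$ to $\Delta^m$.

For $\cP$, suppose we are given $\pi_2$ on $\Delta^m$ and a solution $(\pi,H)$
on $Y=\partial\Delta^m$. Extend $H$ and the remaining components of $\pi$
arbitrarily. The errors $DH$ and $\Theta$ lie in $F^3$ and have coefficients in
$J$. Suppose that they lie in $F^p$, with $p\ge3$. The order $p$ parts of
$D^2H=0$ and of the Bianchi identity are
\[
\delta(DH)_p=0,\qquad\mu_{\pi_2}(DH)_p-\delta\Theta_p=0 .
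\]
So $((DH)_p,\Theta_p)$ is a cocycle in the cone of \eqref{qis}. It is therefore
the boundary of some $(\beta,b)$. Replace $H_p$ by $H_p-\beta$, and $\pi_p$ by
$\pi_p+b$. Modulo $F^{p+1}$, this changes $DH$ by $-\delta\beta$ and $\Theta$ by
$\delta b-\mu_{\pi_2}\beta$. Both errors now lie in $F^{p+1}$. Each component is
changed once, so the process converges to the required lift.

(2) Now $Y$ is a horn, $J$ is acyclic, and $H$ is given on $\Delta^m$ with
$DH=0$. Extend $\pi$ arbitrarily from $Y$. If $\Theta\in F^p$ with $p\ge2$, the
Bianchi identity makes $\Theta_p$ a cocycle in the acyclic complex
$J\otimes P_p$. We remove it by changing $\pi_p$, and continue. For $\cS$, extend
$\omega$ arbitrarily. The error $D\omega-H$ is a cocycle in the acyclic complex
$(\prod_{p\ge2}J\otimes\Omega_p,D)$, so it can be corrected. In both cases
non-degeneracy is inherited from $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{comparison}}

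Consider the commutative diagram
\[
\xymatrix{
\cP\ar[d]_{\sim} & \cC\ar[l]_{\sim}\ar[r]\ar[d] & \cS\ar[d]^{\sim}\\
\cP_2 & \cC_2\ar[l]_{\sim}\ar[r]^{\sim} & \cS_2 .}
\]
The marked arrows are equivalences by Lemmas \ref{graph} and \ref{inversion} and
Proposition \ref{collapse}(1). Hence $\cC\to\cC_2$ is an equivalence, and then
so is $\cC\to\cS$.

The top row is a diagram over $\cH$. Its three terms are Kan fibrations over
$\cH$, by Proposition \ref{collapse}(2) and Lemma \ref{graph}. Taking fibers
over $H=0$ therefore gives equivalences
\[
\Poiss^{nd}(X,n)\xleftarrow{\ \sim\ }\cC\times_{\cH}\{0\}
\xrightarrow{\ \sim\ }\Symp(X,n).
\]
By \eqref{psi}, this zigzag is $\psi$. \hfill$\Box$

\begin{rmk}
Fix $\Spec A\to X_{DR}$ and restrict all presheaves to the affines over
$\Spec A$. The proof of Theorem \ref{localization} gives Corollary \ref{package}
for $X_A$ relative to $A$, and Section 3 applies unchanged. So $\psi$ is also an
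equivalence of presheaves on $X_{DR}$, which is the local form of the theorem
\cite[Theorem 3.2.5]{cptvv}.
\end{rmk}

\begin{thebibliography}{CPTVV}

\bibitem[Bh]{bh} B.~Bhatt, \emph{Completions and derived de Rham cohomology},
arXiv:1207.6193.

\bibitem[CPTVV]{cptvv} D.~Calaque, T.~Pantev, B.~To\"en, M.~Vaqui\'e,
G.~Vezzosi, \emph{Shifted Poisson structures and deformation quantization},
J. Topol. 10 (2017), 483--584; arXiv:1506.03699.

\bibitem[CS]{cs} D.~Calaque, P.~Safronov, \emph{Shifted cotangent bundles,
symplectic groupoids and deformation to the normal cone}, arXiv:2407.08622.

\bibitem[FZ]{fz} Y.~Fr\'egier, M.~Zambon, \emph{Simultaneous deformations and
Poisson geometry}, Compos. Math. 151 (2015); arXiv:1202.2896.

\bibitem[KV]{kv} H.~M.~Khudaverdian, Th.~Th.~Voronov, \emph{Higher Poisson
brackets and differential forms}, AIP Conf. Proc. 1079 (2008); arXiv:0808.3406.

\bibitem[Lu]{htt} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170,
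Princeton University Press, 2009.

\bibitem[MS1]{ms1} V.~Melani, P.~Safronov, \emph{Derived coisotropic structures
I: affine case}, Selecta Math. 24 (2018).

\bibitem[MS2]{ms2} V.~Melani, P.~Safronov, \emph{Derived coisotropic structures
II: stacks and quantization}, Selecta Math. 24 (2018); arXiv:1704.03201.

\bibitem[Mo]{mo} L.~Monier, \emph{A note on linear stacks}, arXiv:2103.06555.

\bibitem[PTVV]{ptvv} T.~Pantev, B.~To\"en, M.~Vaqui\'e, G.~Vezzosi,
\emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013), 271--328.

\bibitem[Pr]{pr} J.~P.~Pridham, \emph{Shifted Poisson and symplectic structures
on derived $N$-stacks}, J. Topol. 10 (2017), 178--210; arXiv:1504.01940.

\bibitem[Ro]{ro} D.~Roytenberg, \emph{Quasi-Lie bialgebroids and twisted Poisson
manifolds}, Lett. Math. Phys. 61 (2002); arXiv:math/0112152.

\bibitem[SW]{sw} P.~\v Severa, A.~Weinstein, \emph{Poisson geometry with a
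3-form background}, Progr. Theoret. Phys. Suppl. 144 (2001);
arXiv:math/0107133.

\bibitem[TV]{hag} B.~To\"en, G.~Vezzosi, \emph{Homotopical algebraic geometry
II: geometric stacks and applications}, Mem. Amer. Math. Soc. 193 (2008),
no.~902.

\bibitem[To]{to} N.~Tomi\'c, \emph{AKSZ construction for shifted Poisson
structures}, arXiv:2601.04064.

\end{thebibliography}

\end{document}
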